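\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\G}{\mathbf G}
\newcommand{\W}{\mathbf W}
\newcommand{\tX}{\widetilde{\mathbf X}}
\newcommand{\tY}{\widetilde{\mathbf Y}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
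\newcommand{\gr}{\mathfrak g}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness for path-dependent RDEs]{Uniqueness and non-uniqueness for path-dependent rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of uniqueness for rough differential equations whose path-dependent coefficients are regular in the sense of Dupire. Let $M_n$ bound the Lipschitz constants of the Dupire derivatives of vertical order at most $n$. For every $p>1$, the equation driven by a $p$-rough path is well posed, with a locally Lipschitz It\^o--Lyons map, if $\limsup(\log M_n)^{1/n}<p/(p-1)$. The constant $p/(p-1)$ is sharp. For fractional Brownian motion with any Hurst index $H\ne1/2$, we construct a smooth coefficient with $\limsup(\log M_n)^{1/n}\le1/(1-H)$ for which there is almost surely a continuum of solutions. Brownian motion is the exception. Under the assumptions of the known existence theorems, almost every Brownian rough path gives uniqueness from all initial points at once.
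\end{abstract}

\keywords{rough path, path-dependent coefficients, Dupire derivatives, It\^o--Lyons map, path-by-path uniqueness, fractional Brownian motion}

\maketitle
\tableofcontents

\section{Introduction}

The central result of Lyons' theory of rough paths \cite{Ly98} is the universal limit theorem. If $\X$ is a $p$-rough path and $f$ has more than $p$ bounded derivatives, then
\[
dY(t)=f\big(Y(t)\big)\,d\X(t),\quad Y(0)=y\in\RR^k
\]
has exactly one solution, and this solution depends continuously on $(y,\X)$. Most applications to stochastic analysis rest on uniqueness and continuity; see \cite{FH20,Gu04}.

For equations with memory, the natural hypothesis is Lipschitz continuity of the coefficients in the supremum norm. It suffices for It\^o's theory. It does not give a continuous flow on path space \cite{Mo86}, and it says nothing about individual driving paths.

Uniqueness for rough equations with memory is known under additional structure. Bailleul \cite{Ba14} assumes Fr\'echet smoothness on a Banach space, and Neuenkirch, Nourdin and Tindel \cite{NNT08} treat discrete delays. Kwossek, Neuenkirch and Pr\"omel \cite{KNP25} assume that the coefficient is a locally Lipschitz map between spaces of controlled paths. Ananova and Cont \cite{AC26} treat a class of coefficients with Volterra memory. For coefficients containing path-dependent terms of bounded variation, Aida \cite{Ai24} proves existence, and Gassiat \cite{Ga21} showed that reflected equations may have several solutions.

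Ananova \cite{An23} proposed to measure regularity by the horizontal and vertical derivatives $D$ and $\nabla$ of Dupire and Cont--Fourni\'e \cite{CF10,Du19}. For $2\le p<1+\sqrt2$ she proved existence of solutions to
\begin{equation}\label{eq:rde}
Y(t)=y+\int_0^tb(s,Y)\,ds+\int_0^t\sigma(s,Y)\,d\X(s),\quad t\in[0,T],
\end{equation}
where $b$ and $\sigma$ are non-anticipative functionals. Gao and Li \cite{GL26} reached all $p\in[2,3)$ under the same assumptions, by improving the functional Taylor estimate. Both proofs use Schauder's theorem. They give neither uniqueness nor continuity, because the Taylor remainder is only shown to be H\"older continuous as a function of the path. To our knowledge, uniqueness has been open even when $\sigma$ has Dupire derivatives of all orders, and even for Brownian motion.

We show that the answer depends on the growth of the derivatives of $\sigma$. Let $M_n$ bound the Lipschitz constants of $\nabla^j\sigma$ and $D\nabla^j\sigma$ for $j\le n$, and put
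\[
\gr(\sigma):=\limsup_{n\to\infty}\,(\log M_n)^{1/n}.
\]
Every Gevrey class has $\gr=1$. We prove three results.
\begin{enumerate}
\item \emph{The universal limit theorem} (Theorem~\ref{thm:wp}). Let $p>1$ be arbitrary. For bounded coefficients with
\[
\gr(\sigma)<\frac p{p-1},
\]
equation \eqref{eq:rde} has a unique solution, which is a locally Lipschitz function of $(y,\X)$.

\item \emph{Non-uniqueness} (Theorem~\ref{thm:non}). Let $X$ be a fractional Brownian motion with any Hurst index $H\ne1/2$. There is a bounded $\sigma$ with $\gr(\sigma)\le1/(1-H)$ for which \eqref{eq:rde} almost surely has a continuum of solutions. Thus $p/(p-1)$ cannot be increased, for any $p>1$. In particular, the assumptions of \cite{An23,GL26} do not imply uniqueness, and neither does infinite differentiability.

\item \emph{Brownian motion} (Theorems~\ref{thm:ito} and~\ref{thm:bm}). Under the assumptions of \cite{An23,GL26}, uniqueness does hold for almost every Brownian rough path, from all initial points at once. For bounded coefficients, the solution map is continuous at that rough path. Behind this is a statement that needs no differentiability: for any Lipschitz functionals $b,\sigma$, almost surely every pathwise solution is the It\^o solution.
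\end{enumerate}
For general $p$-rough paths we do not decide the borderline case $\gr(\sigma)=p/(p-1)$.

The first result follows from a Lipschitz estimate for the Taylor remainder. We start from a bound obtained by polygonal approximation, a method due to Ananova and Cont \cite{AC17} and extended to higher order by Bielert \cite{Bi26}. Sewing was used in \cite{AC26} to improve a bound of this kind. We combine it with an interpolation of Landau--Kolmogorov type and iterate through \emph{all} derivatives. Each step raises the loss to a power close to $1-1/p$, so the loss disappears in the limit.

The counterexample shows that this iteration is optimal. It uses the correlation of the increments of $X$, as in Rogers' arbitrage \cite{Ro97}, to make a small integrand produce a large integral, and repeats this on a hierarchy of time scales. As in the examples of Davie \cite{Da08} and Gassiat \cite{Ga21}, a perturbation is then amplified over infinitely many intervals that accumulate at time zero.

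For state-dependent coefficients, almost sure uniqueness below the deterministic threshold goes back to Davie \cite{Da07}, \cite[Section 4]{Da08}; see also \cite{Sh16}. These arguments use the finite dimension of the state space, which is lost here. We use a compression argument instead. A pathwise solution can be followed to accuracy $2^{-m}$ by an It\^o solution that receives finitely many small kicks, and we prove that $O(m)$ bits suffice to describe the kicks. The tools are chaining \cite{Dud67} and a greedy partition in the spirit of \cite{CLL13}.

Section~\ref{sec:pre} fixes the notation. The Lipschitz estimate is proved in Section~\ref{sec:taylor} and transferred to controlled paths in Section~\ref{sec:comp}. Sections~\ref{sec:wp}, \ref{sec:non} and~\ref{sec:bm} contain the three main results.

\section{Preliminaries}\label{sec:pre}

This section contains the definitions and the known results that we use. For a path $x$ we write $x(t)$ for its value, $x_{s,t}:=x(t)-x(s)$ for its increment, and $x_t:=x(\cdot\wedge t)$ for the stopped path.

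\subsection{Rough paths}

Fix $p>1$, and put $N:=\lfloor p\rfloor$ and $\alpha:=1/p$. By a \emph{control} we mean a function $\rho(s,t)=\phi(t)-\phi(s)$, with $\phi$ continuous, such that $\rho(s,t)\ge t-s$. For a path or a two-parameter map $R$ on an interval, set
\[
\|R\|_\gamma:=\sup_{s<t}\frac{|R_{s,t}|}{\rho(s,t)^\gamma}.
\]
After the time change $\phi$, these are ordinary H\"older seminorms.

\begin{definition}
A \emph{$p$-rough path} is a family $\X=(X^0,\dots,X^N)$, with $X^0=1$ and $X^l_{s,t}\in(\RR^d)^{\otimes l}$, which satisfies Chen's relation $X^l_{s,t}=\sum_iX^i_{s,u}\otimes X^{l-i}_{u,t}$ and
\[
\|\X\|:=\sum_{l=1}^N\|X^l\|_{l\alpha}<\infty
\]
for some control. If $p\ge3$, we require $\X$ to be weakly geometric.
\end{definition}

Every continuous rough path of finite $p$-variation admits such a control. Since a sum of controls is a control, finitely many objects can always be measured with the same one.

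\begin{definition}
Let $E$ be a finite-dimensional space. A family $\Y=(Y^0,\dots,Y^{N-1})$ of paths $Y^l:[a,a']\to\cL((\RR^d)^{\otimes l},E)$ is \emph{controlled by $\X$} if the remainders
\[
R^{Y,l}_{s,t}:=Y^l(t)-\sum_{i=0}^{N-1-l}Y^{l+i}(s)[X^i_{s,t}\otimes\cdot\,]
\]
satisfy $[\Y]:=\sum_l\|R^{Y,l}\|_{(N-l)\alpha}<\infty$. We write $Y:=Y^0$.
\end{definition}

If $\tY$ is controlled by $\tX$, put
\[
[\Y;\tY]:=\sum_l\|R^{Y,l}-R^{\widetilde Y,l}\|_{(N-l)\alpha},\quad
\mathbf d:=\|\X-\tX\|+|\Y(a)-\tY(a)|+[\Y;\tY].
\]
We say that $(\X,\Y)$ is \emph{bounded by $L$} if $\rho(0,T)$, $\|\X\|$, $[\Y]$ and $|Y^l(a)|$ for $l\ge1$ are at most $L$. The composition of $\Y$ with a smooth function $f$ is defined by $f(\Y)^0:=f(Y)$ and
\begin{equation}\label{eq:comp}
f(\Y)^l[v_1\otimes\dots\otimes v_l]:=\sum_{\{B_1,\dots,B_j\}}f^{(j)}(Y)\big[Y^{|B_1|}v_{B_1},\dots,Y^{|B_j|}v_{B_j}\big].
\end{equation}
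The sum runs over the partitions of $\{1,\dots,l\}$, and $v_B$ is the ordered tensor product of the $v_i$ with $i\in B$. The following facts are standard; see \cite[Chapters 4 and 7]{FH20} for $p<3$, and \cite{BG22} for general $p$.

\begin{lemma}\label{lem:std}
Let $(\X,\Y)$ and $(\tX,\tY)$ be bounded by $L$. The following hold with $C$ depending only on $p$, $L$ and the dimensions.
\begin{enumerate}
\item $\|Y^l\|_\alpha\le C$ and $\|Y^l-\widetilde Y^l\|_\alpha\le C\mathbf d$ for all $l$.
\item If $E=\cL(\RR^d,\RR^k)$, the Riemann sums of $\sum_lY^l(s)X^{l+1}_{s,t}$ converge to a limit $\int\Y\,d\X$. The error
\[
\cE^Y_{s,t}:=\int_s^t\Y\,d\X-\sum_{l=0}^{N-1}Y^l(s)X^{l+1}_{s,t}
\]
satisfies $\|\cE^Y\|_{(N+1)\alpha}\le C$ and $\|\cE^Y-\cE^{\widetilde Y}\|_{(N+1)\alpha}\le C\mathbf d$.
\item Let $P,\widetilde P$ be polynomials of degree less than $N$. If their coefficients and $|Y(a)|$, $|\widetilde Y(a)|$ are bounded by $L$, then $[P(\Y)]\le C$ and $[P(\Y);\widetilde P(\tY)]\le C(\mathbf d+|P-\widetilde P|)$.
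\end{enumerate}
\end{lemma}

\subsection{Non-anticipative functionals}

Let $\Lambda_T^k$ be the set of pairs $(t,x_t)$, where $t\in[0,T]$ and $x:[0,T]\to\RR^k$ is c\`adl\`ag, with the metric
\[
d_\infty\big((t,x_t),(t',x'_{t'})\big):=|t-t'|+\|x_t-x'_{t'}\|_\infty.
\]
A \emph{non-anticipative functional} is a map $F$ on $\Lambda_T^k$, and we write $F(t,x)$ for $F(t,x_t)$. The word \emph{Lipschitz} refers to $d_\infty$. The horizontal derivative $DF(t,x)$ is the right derivative of $h\mapsto F(t+h,x_t)$ at $0$. The vertical derivative $\nabla^nF(t,x)$ is the $n$-th derivative of $e\mapsto F(t,x_t+e\mathbf 1_{[t,T]})$ at $0$. It is a symmetric multilinear map, measured in the operator norm.

The existence theorems of \cite{An23,GL26} assume that $b$ is Lipschitz and that $\sigma$ satisfies the following condition.

\begin{assumption}\label{ass:two}
The functionals $\sigma$, $D\sigma$, $\nabla\sigma$, $D\nabla\sigma$ and $\nabla^2\sigma$ exist and are Lipschitz.
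\end{assumption}

\begin{definition}
A functional $F$ is \emph{smooth} if $\nabla^nF$ and $D\nabla^nF$ exist and are Lipschitz for all $n\ge0$. Let $M_n=M_n(F)$ be the maximum of $3$ and of the Lipschitz constants of $\nabla^jF$ and $D\nabla^jF$ for $j\le n$. The \emph{growth index} of $F$ is
\[
\gr(F):=\limsup_{n\to\infty}\,(\log M_n)^{1/n}\in[1,\infty].
\]
\end{definition}

Note that $|\nabla^{n+1}F|\le M_n$ and $|D\nabla^nF|\le M_n$. We need two known results.

\begin{lemma}[\cite{CF10}, {\cite[Lemma 3.1]{GL26}}]\label{lem:chain}
Let $F$, $DF$ and $\nabla F$ be Lipschitz. If $x$ is continuous on $[0,t]$ and of finite variation on $[s,t]$, then
\[
F(t,x)-F(s,x)=\int_s^tDF(r,x)\,dr+\int_s^t\nabla F(r,x)\,dx(r).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.6]{GL26}}]\label{lem:GL}
Let $2\le p<3$, let $\sigma$ satisfy Assumption~\ref{ass:two}, and let $x$ be continuous with finite $p$-variation. Then $\cT_{u,v}:=\sigma(v,x)-\sigma(u,x)-\nabla\sigma(u,x)[x_{u,v}]$ satisfies
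\[
\|\cT\|_{p/2\text{-var};[s,t]}\le C(\sigma,p,T)\big(|t-s|+\|x\|^p_{p\text{-var};[s,t]}\big)^{2/p}.
\]
\end{lemma}

\section{The Lipschitz causal Taylor estimate}\label{sec:taylor}

Our aim in this section is to show that the Taylor remainders of a functional with small growth index are Lipschitz functions of the path.

Let $F$ be smooth and let $I=[a,a']$. We consider paths $x$ that are continuous on $[0,a']$ and satisfy
\begin{equation}\label{eq:xL}
\|x\|_\alpha\le L\ \text{ on } I,\quad\text{where }\rho(0,T)\le L.
\end{equation}
For $s\le t$ in $I$, set
\begin{align*}
\cT^{j,m}_{s,t}(x)&:=\nabla^jF(t,x)-\sum_{i=0}^m\frac1{i!}\nabla^{j+i}F(s,x)[x_{s,t}^{\otimes i}],\\
\cS^j_{s,t}(x)&:=\cT^{j,N}_{s,t}(x)-\int_s^tD\nabla^jF(r,x)\,dr.
\end{align*}
We abbreviate $w:=\rho(s,t)^\alpha$, so that $t-s\le w^p$ and $w\le L^\alpha$. In this section $C$ depends only on $p$ and $L$. In particular, it does not depend on $j$.

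The first lemma is essentially the Taylor estimate of \cite{Bi26}. We include the proof in order to follow the constants.

\begin{lemma}\label{lem:apriori}
Let $\nu:=\lceil Np\rceil+N+1$. For all $j\ge0$ and $0\le m\le N-1$,
\[
|\cS^j_{s,t}(x)|\le CM_{j+\nu}w^{N+1},\quad|\cT^{j,m}_{s,t}(x)|\le CM_{j+\nu}w^{m+1}.
\]
\end{lemma}

\begin{proof}
Divide $[s,t]$ into $\lceil w^{-Np}\rceil$ intervals of equal $\rho$-length. Let $z$ agree with $x$ on $[0,s]$ and interpolate $x$ linearly on these intervals. Then
\[
\|x_t-z_t\|_\infty\le Cw^{N+1},\quad\sup_{r\in[s,t]}|z_{r,t}|\le Cw,\quad\int_s^t|dz|\le Cw^{-Np}.
\]
In particular, $|\cS^j_{s,t}(x)-\cS^j_{s,t}(z)|\le CM_jw^{N+1}$. Differentiate $r\mapsto\sum_{i\le\nu}\frac1{i!}\nabla^{j+i}F(r,z)[z_{r,t}^{\otimes i}]$ by Lemma~\ref{lem:chain}. The $dz$ terms telescope, and we obtain
\begin{align*}
\cS^j_{s,t}(z)={}&\sum_{i=N+1}^\nu\frac1{i!}\nabla^{j+i}F(s,z)[z_{s,t}^{\otimes i}]+\sum_{i=1}^\nu\frac1{i!}\int_s^tD\nabla^{j+i}F(r,z)[z_{r,t}^{\otimes i}]\,dr\\
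&+\frac1{\nu!}\int_s^t\nabla^{j+\nu+1}F(r,z)[z_{r,t}^{\otimes\nu}\otimes dz(r)].
\end{align*}
The right-hand side is at most $CM_{j+\nu}(w^{N+1}+w^{p+1}+w^{\nu-Np})$, which proves the first bound. The second follows, since $|\cT^{j,m}_{s,t}-\cS^j_{s,t}|\le CM_{j+N}(w^{m+1}+w^p)$ and $m+1\le p$.
\end{proof}

Taking differences in this proof loses a power of the distance between the two paths. The next theorem removes the loss.

\begin{theorem}\label{thm:taylor}
Let $\gr(F)<p/(p-1)$. Let $x$ and $y$ satisfy \eqref{eq:xL}, and put
\[
\varepsilon:=\|x-y\|_{\infty;[0,a']}+\|x-y\|_\alpha,
\]
where the last seminorm is taken on $I$. There is $C_F=C_F(p,L)$ such that, for $0\le j,m\le N-1$,
\[
|\cT^{j,m}_{s,t}(x)-\cT^{j,m}_{s,t}(y)|\le C_F\,\varepsilon\,\rho(s,t)^{(m+1)\alpha}.
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon>0$. Choose $\gamma\in(p,N+1)$ so close to $p$ that $\vartheta:=1-1/\gamma$ satisfies $\vartheta\,\gr(F)<1$. Then
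\begin{equation}\label{eq:sum}
\sum_{j\ge0}\vartheta^j\log M_{j+\nu+N}<\infty.
\end{equation}
For all $j\ge0$, define
\[
\Delta^{j,m}:=\frac{\cT^{j,m}(x)-\cT^{j,m}(y)}\varepsilon,\quad\Delta^j:=\frac{\cS^j(x)-\cS^j(y)}\varepsilon,\quad K_j:=\max\big\{1,\|\Delta^j\|_{\gamma\alpha}\big\}.
\]
Lemma~\ref{lem:apriori} gives $K_j\le1+CM_{j+\nu}/\varepsilon$. Hence, by \eqref{eq:sum},
\begin{equation}\label{eq:tail}
\vartheta^j\log K_j\to0\quad\text{as }j\to\infty.
\end{equation}

We first interpolate. For $1\le i\le N$, the values of $\nabla^{j+i}F(s,x)[x_{s,t}^{\otimes i}]$ at $x$ and at $y$ differ by at most $CM_{j+N}\varepsilon w^i$. The values of $\nabla^jF$ and of $D\nabla^jF$ differ by at most $M_j\varepsilon$. So, for $m\le N-1$,
\[
|\Delta^{j,m}_{s,t}|\le CM_{j+N}\quad\text{and}\quad|\Delta^{j,m}_{s,t}|\le K_jw^\gamma+CM_{j+N}w^{m+1}.
\]
Consequently, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:interp}
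|\Delta^{j,m}_{s,t}|\le CM_{j+N}\big(K_j^\theta w^{\gamma\theta}+w^{m+1}\big).
\end{equation}
For $1\le i\le N$, take $m=N-i$ and $\theta=1-i/\gamma$. Bernoulli's inequality gives $\theta\le\vartheta^i$, and $\gamma-i\le m+1$. Therefore
\begin{equation}\label{eq:interp2}
|\Delta^{j+i,N-i}_{s,t}|\le CM_{j+2N}\,K_{j+i}^{\vartheta^i}\,w^{\gamma-i}.
\end{equation}

Next, the binomial formula gives, for $s\le u\le t$,
\[
\cS^j_{s,t}(x)-\cS^j_{s,u}(x)-\cS^j_{u,t}(x)=\sum_{i=1}^N\frac1{i!}\cT^{j+i,N-i}_{s,u}(x)[x_{u,t}^{\otimes i}].
\]
Subtracting the same identity for $y$, we get
\[
\Delta^j_{s,t}-\Delta^j_{s,u}-\Delta^j_{u,t}=\sum_{i=1}^N\frac1{i!}\Big(\Delta^{j+i,N-i}_{s,u}[x_{u,t}^{\otimes i}]+\frac1\varepsilon\,\cT^{j+i,N-i}_{s,u}(y)[x_{u,t}^{\otimes i}-y_{u,t}^{\otimes i}]\Big).
\]
We bound the first term by \eqref{eq:interp2}. By Lemma~\ref{lem:apriori}, the second is at most $CM_{j+\nu+N}w^{N+1}$. Choosing $u$ with $\rho(s,u)=\rho(u,t)$, we find
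\[
|\Delta^j_{s,t}|\le\Big(2^{1-\gamma/p}K_j+CM_{j+\nu+N}\max_{1\le i\le N}K_{j+i}^{\vartheta^i}\Big)w^\gamma.
\]
Since $\gamma>p$ and $K_j<\infty$, the first term can be absorbed, and
\[
K_j\le CM_{j+\nu+N}\max_{1\le i\le N}K_{j+i}^{\vartheta^i}
\]
with some $C\ge1$. Thus the numbers $A_j:=\sup_{i\ge j}\vartheta^i\log K_i$ satisfy
\[
A_j\le\vartheta^j\log(CM_{j+\nu+N})+A_{j+1},
\]
and they tend to $0$ by \eqref{eq:tail}. It follows that
\[
A_0\le\sum_{j\ge0}\vartheta^j\log(CM_{j+\nu+N}).
\]
This bound is finite and does not involve $\varepsilon$. Hence $K_j\le C_F$ for $j\le N-1$, and \eqref{eq:interp} with $\theta=(m+1)/\gamma$ completes the proof.
\end{proof}

\section{Controlled composition}\label{sec:comp}

We now transfer Theorem~\ref{thm:taylor} to controlled paths.

Let $\Y$ be an $\RR^k$-valued controlled path on $[a,a']$. Suppose that $Y$ is extended to a continuous path on $[0,a']$. We call its restriction to $[0,a]$ the \emph{history}. Define $F(\Y)$ by \eqref{eq:comp}, with $\nabla^jF(t,Y)$ in place of $f^{(j)}(Y(t))$ for all $j\ge0$. For $N=2$ this is the pair $(F(\cdot,Y),\nabla F(\cdot,Y)Y^1)$ of \cite{An23,GL26}.

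\begin{theorem}\label{thm:comp}
Let $F$ be smooth, and let $(\X,\Y)$ and $(\tX,\tY)$ be bounded by $L$. Then $[F(\Y)]\le C$. If $\gr(F)<p/(p-1)$, then also
\[
[F(\Y);F(\tY)]\le C\big(\|Y-\widetilde Y\|_{\infty;[0,a]}+\mathbf d\big).
\]
The constant $C$ depends only on $F$, $p$, $L$ and the dimensions.
\end{theorem}

\begin{proof}
Put $\G:=F(\Y)$ and $\mathbf d':=\|Y-\widetilde Y\|_{\infty;[0,a]}+\mathbf d$. By Lemma~\ref{lem:std}(1), the number $\varepsilon$ of Theorem~\ref{thm:taylor} for the paths $Y,\widetilde Y$ is at most $C\mathbf d'$. Fix $s$, and let
\[
P(z):=\sum_{j<N}\frac1{j!}\nabla^jF(s,Y)[z^{\otimes j}],\quad\mathbf U:=P\big(\Y-Y(s)\big).
\]
Then $\mathbf U(s)=\G(s)$, so
\[
R^{G,l}_{s,t}=R^{U,l}_{s,t}+\big(G^l(t)-U^l(t)\big).
\]
The constant coefficient of $P$ does not affect $R^{U,l}$. Its other coefficients are bounded, and they differ from those of $\widetilde P$ by at most $C\mathbf d'$. So Lemma~\ref{lem:std}(3) gives both required bounds for $R^{U,l}_{s,t}$, uniformly in $s$.

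By \eqref{eq:comp}, $G^l(t)-U^l(t)$ is a finite sum of terms in which
\[
\nabla^jF(t,Y)-P^{(j)}(Y_{s,t})=\cT^{j,N-1-j}_{s,t}(Y),\quad j\le l,
\]
is applied to a product of the $Y^i(t)$ with $i\ge1$. These factors are bounded, and they differ from the $\widetilde Y^i(t)$ by at most $C\mathbf d'$. Since $\rho(s,t)^{(N-j)\alpha}\le C\rho(s,t)^{(N-l)\alpha}$, the two assertions follow from Lemma~\ref{lem:apriori} and Theorem~\ref{thm:taylor}.
\end{proof}

\section{Well-posedness of path-dependent rough differential equations}\label{sec:wp}

In this section we solve \eqref{eq:rde} by the contraction principle. Let
\[
b:\Lambda_T^k\to\RR^k,\quad\sigma:\Lambda_T^k\to\cL(\RR^d,\RR^k).
\]
We start the equation at time $0$. A fixed history on $[0,t_0)$, as in \cite{An23,GL26}, can be absorbed into the coefficients without increasing any Lipschitz constant.

\begin{definition}\label{def:sol}
A \emph{solution} to \eqref{eq:rde} is a family $\Y$ such that $\Y$ and $\sigma(\Y)$ are controlled by $\X$ on $[0,T]$ for some control, $Y^{l+1}=\sigma(\Y)^l$ for $0\le l\le N-2$, and
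\[
Y(t)=y+\int_0^tb(s,Y)\,ds+\int_0^t\sigma(\Y)\,d\X.
\]
\end{definition}

The path $Y$ determines $\Y$, so we also call $Y$ a solution. For $2\le p<3$, the definition in \cite{GL26} is the same, except that the remainders are only required to have finite $p/2$-variation. The following lemma shows that the two definitions agree for bounded coefficients. It will be used again in Section~\ref{sec:bm}.

\begin{lemma}\label{lem:bounds}
Let $2\le p<3$, let $b$ be Lipschitz, let $\sigma$ satisfy Assumption~\ref{ass:two}, and let both be bounded. Suppose that $\rho(0,T)\le L$ and $\|\X\|\le L$. Let $Y$ be a solution in either sense, and put
\begin{gather*}
G:=\sigma(\cdot,Y),\quad G':=\nabla\sigma(\cdot,Y)\,G,\\
R^Y_{s,t}:=Y_{s,t}-G(s)X^1_{s,t},\quad R^G_{s,t}:=G_{s,t}-G'(s)X^1_{s,t}.
\end{gather*}
Then $\|Y\|_\alpha+\|G'\|_\alpha+\|R^Y\|_{2\alpha}+\|R^G\|_{2\alpha}+\|\cE^G\|_{3\alpha}\le C(b,\sigma,p,L)$.
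\end{lemma}

\begin{proof}
Take all variation norms on an interval $[s,t]$ with $w:=\rho(s,t)^\alpha\le1$. Put $v:=\|Y\|_{p\text{-var}}$ and $r:=\|R^Y\|_{p/2\text{-var}}$, which are finite. We have $\|G'\|_{p\text{-var}}\le C(w+v)$. Since $R^G=\cT+\nabla\sigma\,R^Y$, Lemma~\ref{lem:GL} gives $\|R^G\|_{p/2\text{-var}}\le C(w^2+v^2+r)$. The sewing estimate \cite[Theorem 2.5]{An23} states that
\[
|\cE^G_{s,t}|\le C\big(\|R^G\|_{p/2\text{-var}}\|X^1\|_{p\text{-var}}+\|G'\|_{p\text{-var}}\|X^2\|_{p/2\text{-var}}\big).
\]
Applying it on all subintervals, we get
\[
r\le Cw^2+Cw(w^2+v^2+r)+Cw^2(w+v),\quad v\le Cw+r.
\]
For small $w$ this yields $r\le Cw^2+Cwv^2$ and $v\le C_1w(1+v^2)$. Now $v$ is continuous in $t$ and vanishes at $t=s$, so $v<1$ as long as $2C_1w<1$. Hence $v\le Cw$ and $r\le Cw^2$, and all the bounds hold for $w\le w_0(b,\sigma,p,L)$. Subdividing $[0,T]$ then bounds $|Y_{s,t}|$ for all $s,t$, which gives the bounds for $w>w_0$.
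\end{proof}

For the rest of the section, $p>1$ is arbitrary and we assume the following.

\begin{assumption}\label{ass:growth}
The functional $b$ is bounded and Lipschitz. The functional $\sigma$ is bounded and smooth, with $\gr(\sigma)<p/(p-1)$.
\end{assumption}

Fix a continuous history on $[0,a]$. Call a controlled path $\Y$ on $[a,a']$ \emph{admissible} if $Y$ continues this history and $Y^{l+1}(a)=\sigma(\Y)^l(a)$ for $l\le N-2$. Since $\sigma(\Y)^l$ involves only $Y^0,\dots,Y^l$, these relations express each $\sigma(\Y)^l(a)$ as a polynomial in the $\nabla^j\sigma(a,Y)$ with $j\le l$. Therefore
\begin{equation}\label{eq:adm}
\sigma(\Y)(a)\text{ and }Y^1(a),\dots,Y^{N-1}(a)\text{ are bounded Lipschitz functions of the history.}
\end{equation}
For admissible $\Y$, put $\G:=\sigma(\Y)$ and define $\cM\Y:=\mathbf Z$ by
\[
Z(t):=Y(a)+\int_a^tb(r,Y)\,dr+\int_a^t\G\,d\X,\quad Z^{l+1}:=G^l.
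\]
Then $\mathbf Z(a)=\Y(a)$.

\begin{proposition}\label{prop:contr}
Let $\rho(0,T)$, $\|\X\|$ and $\|\tX\|$ be at most $L_0$. There are constants $C_0$ and $C_L$, depending on $(b,\sigma,p,L_0)$, and the latter also on $L$, with the following property. Let $\rho(a,a')\le\delta$, and let $\Y,\tY$ be admissible for two histories, with $[\Y],[\tY]\le L$. Then
\[
[\cM\Y]\le C_0+C_L\delta^\alpha,\quad[\cM\Y;\widetilde\cM\tY]\le C_L\big(\eta+\delta^\alpha[\Y;\tY]\big),
\]
where $\eta:=\|Y-\widetilde Y\|_{\infty;[0,a]}+\|\X-\tX\|$.
\end{proposition}

\begin{proof}
By \eqref{eq:adm} and Theorem~\ref{thm:comp}, we have $[\G]\le C_L$ and $[\G;\widetilde\G]\le C_L(\eta+[\Y;\tY])$. The remainders of $\mathbf Z$ are
\begin{align*}
R^{Z,0}_{s,t}&=G^{N-1}(s)X^N_{s,t}+\cE^G_{s,t}+\int_s^tb(r,Y)\,dr,\\
R^{Z,l}_{s,t}&=G^{N-1}(s)[X^{N-l}_{s,t}\otimes\cdot\,]+R^{G,l-1}_{s,t},\quad1\le l\le N-1.
\end{align*}
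The terms $\cE^G$ and $R^{G,l-1}$, and their differences, carry a spare factor $\rho(s,t)^\alpha\le\delta^\alpha$. For $\cE^G$ this is Lemma~\ref{lem:std}(2). Next, write $G^{N-1}(s)=G^{N-1}(a)+R^{G,N-1}_{a,s}$. The first summand is covered by \eqref{eq:adm}, and the second again carries a factor $\delta^\alpha$. For the drift we use $t-s\le C\rho(s,t)^{N\alpha}$, the boundedness of $b$, and
\[
|b(r,Y)-b(r,\widetilde Y)|\le C\big(\eta+\delta^\alpha\|Y-\widetilde Y\|_\alpha\big),
\]
together with Lemma~\ref{lem:std}(1). Adding these bounds gives both estimates.
\end{proof}

This leads to our first main result.

\begin{theorem}\label{thm:wp}
Let $p>1$ and let Assumption~\ref{ass:growth} hold. For every $p$-rough path $\X$ and every $y\in\RR^k$, equation \eqref{eq:rde} has a unique solution. If $\rho(0,T)$, $\|\X\|$ and $\|\tX\|$ are at most $L_0$, the solutions with data $(y,\X)$ and $(\widetilde y,\tX)$ satisfy
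\[
\|Y-\widetilde Y\|_\infty+\|Y-\widetilde Y\|_\alpha\le C(b,\sigma,p,L_0)\big(|y-\widetilde y|+\|\X-\tX\|\big).
\]
\end{theorem}

\begin{proof}
Take $L:=C_0+1$, and choose $\delta$ with $C_L\delta^\alpha\le1/2$. The admissible paths with $[\Y]\le L$ form a complete metric space for the distance $[\,\cdot\,;\cdot\,]$. It is nonempty, since it contains the path with zero remainders. By Proposition~\ref{prop:contr}, $\cM$ is a contraction of this space when $\rho(a,a')\le\delta$. As $\delta$ does not depend on the history, finitely many steps reach $T$. The pieces join to a controlled path, because
\[
R^{Y,l}_{s,t}=R^{Y,l}_{u,t}+\sum_iR^{Y,l+i}_{s,u}[X^i_{u,t}\otimes\cdot\,].
\]
This proves existence.

For two such solutions, Proposition~\ref{prop:contr} gives $[\Y;\tY]\le2C_L\eta$ at each step. By Lemma~\ref{lem:std}(1), $\|Y-\widetilde Y\|_\alpha\le C\eta$ on that step. Induction over the steps proves the estimate.

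Finally, take any two solutions with the same data. Choose a control that works for both, and choose $L\ge[\Y]+[\tY]$. The same induction, with the corresponding $\delta$, shows that they coincide.
\end{proof}

\begin{remark}
No differentiability with respect to the past is needed. For example, let
\[
\sigma(t,x)=f\Big(t,\ x(t),\ h\big(\sup_{s\le t}x^1(s)-x^1(t)\big),\ \int_0^tg(s,x)\,ds\Big).
\]
Here $g$ is any bounded Lipschitz functional, $h$ vanishes on $(-\infty,0]$, and the $n$-th derivatives of $f$ and $h$ are bounded by $C^{n+1}(n!)^C$. Then $\log M_n=O(n\log n)$, so Theorem~\ref{thm:wp} applies for every $p$.
\end{remark}

\section{Non-uniqueness for fractional Brownian motion}\label{sec:non}

In this section we show that the growth condition is sharp. Let $X$ be a real fractional Brownian motion with Hurst index $H\in(0,1)$, $H\ne1/2$. For every $p>1/H$ it has the geometric lift $X^l_{s,t}=(X_{s,t})^l/l!$. Put
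\[
q:=\frac1{1-H},\quad c_H:=2^{2H-1}-1\ne0.
\]
The number $c_H$ is the correlation of two adjacent increments of equal length.

We shall construct \emph{switches}. These are functionals that pass from $0$ to $1$ along $X$ in a short time, although their first $m$ vertical derivatives are small. Switches of level $m-1$ are used to take a small position proportional to the last increment of $X$. The integral of this position gives a switch of level $m$.

We first isolate the properties of $X$ that we need. A continuous path $x$ is called \emph{regular} on a dyadic interval if every dyadic subinterval $J=[a,a+h]$ satisfies
\begin{equation}\label{eq:reg1}
\osc_Jx\le h^H\log(1/h),\quad|x_{a,a+h}|\ge h^3,
\end{equation}
and if, for every power of two $\tau\le h^q$, with $B:=h/\tau$ and $s_i:=a+i\tau$,
\begin{equation}\label{eq:reg2}
\bigg|\frac1{c_HB\tau^{2H}}\sum_{i=1}^{B-2}x_{s_{i-1},s_i}\,x_{s_i,s_{i+1}}-1\bigg|\le\frac14.
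\end{equation}

\begin{lemma}\label{lem:reg}
Almost surely, $X$ is regular on all sufficiently short dyadic intervals in $[0,T]$.
\end{lemma}

\begin{proof}
By scaling and Fernique's theorem, the first inequality in \eqref{eq:reg1} fails with probability at most $Ce^{-c\log^2h}$. The second fails with probability at most $h^{3-H}$.

The normalized sum in \eqref{eq:reg2} has mean $1-2/B$. Increments at distance $i$ have correlation $O((1+i)^{2H-2})$, so Wick's formula bounds its variance by $CB^{-1}\sum_{i\le B}(1+i)^{4H-4}\le CB^{-c}$, with $c>0$. All moments of a Gaussian quadratic form are comparable. Hence \eqref{eq:reg2} fails with probability at most $C_\nu B^{-\nu}$ for every $\nu$. Here $B$ is a power of two with $B\ge h^{1-q}$. There are at most $T/h$ dyadic intervals of length $h$, so all these probabilities are summable. The Borel--Cantelli lemma concludes the proof.
\end{proof}

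Let $\cU$ be the set of c\`adl\`ag paths with values in $[-2,2]$. An \emph{atom at time $s$} is a function $g_s(u;y)$ on $\cU\times[-2,2]$ that depends on $u$ only through $u_s$, is $C^\infty$ in $y$, and vanishes for $y$ near $u(s)$. A \emph{simple functional} $\Phi$ is a finite family of atoms $(g_s)$, and its \emph{profile} at time $t$ is
\[
\Phi_t(u;y):=\sum_{s<t}g_s(u;y).
\]
Simple functionals can be added. They can also be multiplied by a function of the path up to the time of their first atom. Let $\Phi'$ and $\cI\Phi$ be the simple functionals with atoms $\partial_yg_s$ and $\int_{u(s)}^yg_s(u;w)\,dw$. Then $(\cI\Phi)'=\Phi$.

For a continuous $x\in\cU$ and a continuous function $\varphi$, define
\[
\int_0^t\varphi(x)\Phi\,dx:=\sum_{s<t}\int_{x(s)}^{x(t)}\varphi(w)g_s(x;w)\,dw.
\]
In particular, $\int_0^t\Phi\,dx=(\cI\Phi)_t(x;x(t))$. If $\Phi_r(x;\cdot)=f$ for all $r\in(s,t]$, then the increment of this integral over $[s,t]$ is $\int_{x(s)}^{x(t)}\varphi f$. Since $g_s(x;x(s))=0$, integration by parts gives
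\begin{equation}\label{eq:ibp}
\int_0^t\psi'(x)\Phi\,dx=-\int_0^t\psi(x)\Phi'\,dx\quad\text{if }\psi\in C^1\text{ and }\psi(x(t))=0.
\end{equation}

Fix a function $\chi:\RR\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$, and satisfies $|\chi^{(l)}|\le C^{l+1}(l!)^2$. For $I=[a,a+h]$, put $a':=a+h/2$ and $\chi_s:=\chi(h^{-4}(y-u(s)))$. The \emph{elementary switch} $E_I$ has the atom $1-\chi_a$ at time $a$ and the atom $\chi_a(1-\chi_{a'})$ at time $a'$. Its profiles take values in $[0,1]$, and the last one is $1-\chi_a\chi_{a'}$. If $h\le1/16$ and $u$ is regular on $I$, then $|u_{a,a'}|\ge2h^4$, so the last profile is identically $1$.

We now choose the scales. Fix an integer $A\ge10/\min\{H,1-H\}$. Let $j$ be a large integer, let $K$ be the power of two in $[j^3,2j^3)$, and put
\[
n=n_j:=\lfloor\sqrt{\log j}\rfloor,\quad h_n:=1/K.
\]
For $m=n,\dots,1$, let $\tau_m$ be the largest power of two not exceeding $K^{-A}h_m^q$, and put $h_{m-1}:=K^{-A}\tau_m$. Then $\log(1/h_{m-1})\le q\log(1/h_m)+(2A+1)\log K$. So $Q:=1/h_0$ satisfies
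\begin{equation}\label{eq:Q}
\log Q\le Cn^2q^n,\quad\text{while}\quad n^4q^n=o(j).
\end{equation}
From now on $C$ depends only on $H$ and $\chi$, and $j\ge j_0$ with $j_0$ large enough.

We define a simple functional $S_I$ for every dyadic interval $I$ of length $h_m$. Its atoms lie in $[\min I,\max I)$. For $m=0$, let $S_I:=E_I$. For $m\ge1$, split $I$ into $K$ consecutive intervals $I_1,\dots,I_K$ of equal length. Given $r<K$, divide $I_r$ by points $s_0<\dots<s_B$ at distance $\tau:=\tau_m$, so that $B=h_m/(K\tau)$. Put
\[
\xi_i(u):=\frac{u_{s_{i-1},s_i}}{c_HB\tau^{2H}}\quad(1\le i\le B-2),\quad\xi_0=\xi_{B-1}:=0,\quad J_i:=[s_i,s_i+h_{m-1}],
\]
and
\[
P^r:=\sum_{i=1}^{B-1}(\xi_i-\xi_{i-1})S_{J_i},\quad\Phi^r:=\cI P^r,\quad\Gamma_r(u):=\Phi^r_{\max I_r}(u;0).
\]
Let $e_1:=1$, and let $e_{r+1}$ be $e_r$ times the projection of $1-\Gamma_r$ onto $[-\frac12,\frac12]$. Thus $|e_r|\le2^{1-r}$. Finally, set
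\[
S_I:=\sum_{r<K}e_r\Phi^r+e_KE_{I_K}.
\]
Each $\Phi^r$ will be an approximate switch. The factors $e_r$ reduce the error geometrically, and the elementary switch removes what is left.

\begin{lemma}\label{lem:switch}
Let $I$ be dyadic of length $h_m$, where $0\le m\le n$. Let $x\in\cU$ be continuous and regular on $I$, and write $\|\varphi\|:=\sup_{x(I)}|\varphi|$. Then $S:=S_I$ has the following properties.
\begin{enumerate}
\item $S_t(x;\cdot)\equiv1$ for $t\ge\max I$.
\item $|S_t(x;y)|\le K^4$ and $|\partial_y^lS_t(x;y)|\le K^{-1}$ for $1\le l\le m$ and all $t,y$.
\item $\big|\int_0^t\varphi(x)S\,dx\big|\le K^5h_m^H\|\varphi\|$ for all $t\in I$ and all continuous $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:reg1} and \eqref{eq:Q}, the oscillation of $x$ on a dyadic subinterval of length $h\ge h_0$ is at most $Kh^H$. The case $m=0$ follows from the properties of $E_I$. Let $m\ge1$, and assume the result at level $m-1$. Since $|c_H|\ge1/K$,
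\begin{equation}\label{eq:xi}
|\xi_i|\le\frac{K^2}{B\tau^H}=\frac{K^3\tau^{1-H}}{h_m}\le K^{-7},\quad\sum_i|\xi_i|\le K^2\tau^{-H}.
\end{equation}
By (1) at level $m-1$, the profile of $P^r$ vanishes for $t\le s_1$ and for $t\ge s_B$. For $t\in(s_i,s_{i+1}]$ it equals
\[
P^r_t=\xi_i+(\xi_i-\xi_{i-1})\big((S_{J_i})_t-1\big),
\]
and the last factor vanishes for $t\ge\max J_i$. Property (2) at level $m-1$ now gives
\begin{equation}\label{eq:P}
|\partial_y^lP^r_t|\le3K^{-3},\quad0\le l\le m-1.
\end{equation}
Property (3) at level $m-1$ gives, for all $t$,
\[
\bigg|\int_0^t\varphi(x)P^r\,dx-\sum_i\xi_i\int_{x(s_i\wedge t)}^{x(s_{i+1}\wedge t)}\varphi\bigg|\le2K^2\tau^{-H}(K^5+K)h_{m-1}^H\|\varphi\|\le\frac14\|\varphi\|,
\]
because $(h_{m-1}/\tau)^H\le K^{-10}$. We draw two conclusions. First, by \eqref{eq:xi},
\begin{equation}\label{eq:intP}
\bigg|\int_0^t\varphi(x)P^r\,dx\bigg|\le2K^3\|\varphi\|.
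\end{equation}
Second, for $t\ge\max I_r$ the profile of $\Phi^r$ is constant in $y$, so it equals $\Gamma_r=\int_0^tP^r\,dx$. As $\tau\le(h_m/K)^q$, we may apply \eqref{eq:reg2} on $I_r$. Taking $\varphi=1$, we get $|\Gamma_r-1|\le\frac12$.

Hence $e_{r+1}=e_r-e_r\Gamma_r$. It follows that
\[
S_t=1-e_r+e_r\Phi^r_t\quad(t\in I_r,\ r<K),\qquad S_t=1-e_K+e_K(E_{I_K})_t\quad(t\ge\min I_K).
\]
This proves (1). By \eqref{eq:P} and \eqref{eq:intP}, we have $|\Phi^r_t|\le2K^3+12K^{-3}$, and $|\partial_y^l\Phi^r_t|\le3K^{-3}$ for $1\le l\le m$. Moreover, by \eqref{eq:Q},
\[
|e_K\,\partial_y^l(E_{I_K})_t|\le2^{1-K}(Cn^2Q^4)^{n+1}\le K^{-1},\quad l\le n.
\]
This proves (2).

For (3), apply \eqref{eq:ibp} to $\psi(y):=\int_{x(t)}^y\varphi$, which satisfies $\|\psi\|\le Kh_m^H\|\varphi\|$. We have $S'=\sum_{r<K}e_rP^r+e_KE_{I_K}'$, and the last term has only two nonzero profiles. So \eqref{eq:intP} gives
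\[
\bigg|\int_0^t\varphi(x)S\,dx\bigg|\le(4K^3+8K^{-1})\|\psi\|\le K^5h_m^H\|\varphi\|.\qedhere
\]
\end{proof}

We also need crude bounds that hold for all paths. For a simple functional, put
\[
|\Phi|_l:=\sum_s\max_{i\le l}\sup_{u,y}|\partial_y^ig_s(u;y)|,\quad\langle\Phi\rangle_l:=\sum_s\max_{i\le l}\sup_y\Lip\big(\partial_y^ig_s(\cdot\,;y)\big),
\]
where $\cU$ carries the supremum norm.

\begin{lemma}\label{lem:crude}
If $I$ has length $h_n$, then $|S_I|_l+\langle S_I\rangle_l\le\exp\big(C(l+n)^4q^n\big)$ for all $l\ge0$.
\end{lemma}

\begin{proof}
Every elementary switch in the construction satisfies
\[
|E|_l+\langle E\rangle_l\le\Theta:=\big(C(l+1)^2Q^4\big)^{l+1}.
\]
Let $\mathsf a_m$ be the maximum of $\Theta$ and of $|S_J|_l$ over the dyadic intervals $J$ of length $h_m$. Define $\mathsf b_m$ in the same way from $|S_J|_l+\langle S_J\rangle_l$. For a multiplier $\lambda$ we have
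\begin{gather*}
|\lambda\Phi|_l\le\|\lambda\|_\infty|\Phi|_l,\quad\langle\lambda\Phi\rangle_l\le\|\lambda\|_\infty\langle\Phi\rangle_l+\Lip(\lambda)|\Phi|_l,\\
|\cI\Phi|_l\le4|\Phi|_l,\quad\langle\cI\Phi\rangle_l\le4\langle\Phi\rangle_l+|\Phi|_l.
\end{gather*}
Also $K,B\le Q$ and $\|\xi_i\|_\infty,\Lip(\xi_i)\le Q^3$. Hence
\[
|\Phi^r|_l\le Q^5\mathsf a_{m-1},\quad\langle\Phi^r\rangle_l\le Q^5\mathsf b_{m-1},\quad\Lip(e_r)\le\sum_{r'<r}\Lip(\Gamma_{r'})\le Q^6\mathsf b_{m-1}.
\]
Since $|e_r|\le1$, we get $\mathsf a_m\le Q^6\mathsf a_{m-1}$ and $\mathsf b_m\le Q^{13}\mathsf a_{m-1}\mathsf b_{m-1}$, with $\mathsf a_0=\mathsf b_0=\Theta$. Therefore $\log\mathsf b_n\le(n+1)\log\Theta+Cn^2\log Q$, and \eqref{eq:Q} gives the claim.
\end{proof}

The next step makes the derivatives small along \emph{all} paths. Put $t_j:=1/j$, and choose a dyadic interval $I^j\subset[t_{j+1},t_j]$ of length $1/K$. Call a functional \emph{horizontally constant} if $F(t',u_t)=F(t,u)$ for $t'\ge t$. Such a functional has $DF=0$, and its Lipschitz constant is the supremum of its Lipschitz constants at fixed times.

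\begin{proposition}\label{prop:Psi}
For each $j\ge j_0$ there is a smooth functional $\Psi_j:\Lambda_T^1\to\RR$ with the following properties.
\begin{enumerate}
\item $\Psi_j(t,\cdot)=0$ for $t\le t_{j+1}$, and $\nabla^l\Psi_j$ is horizontally constant for all $l\ge0$.
\item $\|\nabla^l\Psi_j\|_\infty\le(Cl^2)^lj^{-3}$ for $1\le l\le n_j$.
\item $\|\nabla^l\Psi_j\|_\infty+\Lip(\nabla^l\Psi_j)\le\exp\big(C(l+n_j)^4q^{n_j}\big)$ for all $l\ge0$.
\item If $t\ge t_j$, and $x$ is continuous, regular on $I^j$ and bounded by $1$ on $[0,t]$, then $\Psi_j(t,x)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(g_s)$ be the atoms of $S:=S_{I^j}$, and let $f_s:=\sum_{s'\le s}g_{s'}$. Define
\[
\mu_s(u):=\max_{s'\le s}\,\max_{1\le l\le n}\,\sup_y|\partial_y^lf_{s'}(u;y)|,\quad\lambda_s:=\min\big\{1,(2-K\mu_s)^+\big\}.
\]
Then $\lambda_s$ depends only on $u_s$, is nonincreasing in $s$, and satisfies $\Lip(\lambda_s)\le K\langle S\rangle_n$. Let $\widehat S$ have the atoms $\lambda_sg_s$. It obeys the bound of Lemma~\ref{lem:crude}, with a larger $C$. By Abel summation, each profile $\widehat S_t(u;\cdot)$ is a convex combination of $0$ and of those $f_s(u;\cdot)$ for which $\lambda_s(u)>0$. Hence
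\begin{equation}\label{eq:hatS}
|\partial_y^l\widehat S_t(u;y)|\le2/K\quad\text{for }1\le l\le n\text{ and all }t,u,y.
\end{equation}

For a real c\`adl\`ag path $u$, let $\bar u\in\cU$ be its pointwise projection onto $[-2,2]$. Put
\[
\Psi_j(t,u):=\sum_{s<t}\lambda_s(\bar u)\int_{u(s)}^{u(t)}\chi(w/2)\,\partial_yg_s(\bar u;w)\,dw,
\]
where the integrand is zero for $|w|\ge2$. A vertical perturbation at time $t$ changes only the upper limits of integration. So
\[
\nabla^l\Psi_j(t,u)=\partial_y^{l-1}\big(\chi(y/2)\,\partial_y\widehat S_t(\bar u;y)\big)\big|_{y=u(t)},\quad l\ge1.
\]
Each summand vanishes when $u(t)$ is near $u(s)$. Thus atoms at times after the path has been stopped contribute nothing, which gives (1). Leibniz's rule and \eqref{eq:hatS} give (2). Property (3) follows in the same way from the bounds on $|\widehat S|_{l+1}$ and $\langle\widehat S\rangle_{l+1}$. In the situation of (4), Lemma~\ref{lem:switch} shows that all $\lambda_s$ equal $1$, so $\Psi_j(t,x)=S_t(\bar x;x(t))=1$.
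\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:non}
Let $X$ be a real fractional Brownian motion with Hurst index $H\ne1/2$. There is a bounded smooth functional $\sigma:\Lambda_T^2\to\RR^2$ with
\[
\log M_l(\sigma)\le C(l+1)^4(1-H)^{-l},\quad\text{and hence}\quad\gr(\sigma)\le\frac1{1-H},
\]
such that the following holds almost surely. For every $p>1/H$, the equation
\[
dY(t)=\sigma(t,Y)\,d\X(t),\quad Y(0)=0
\]
has solutions $Y^{(c)}$, $c\in[0,1]$, no two of which agree on any interval $[0,t]$ with $t>0$. Each $Y^{(c)}$ is adapted to the completed filtration of $X$.
\end{theorem}

\begin{proof}
Write a path in $\RR^2$ as $(u,z)$. Define
\[
a_j(z):=\min\big\{2^{-j},|z(t_{j+1})|\big\},\quad\sigma\big(t,(u,z)\big):=\Big(1,\ \sum_{j\ge j_0}a_j(z)\,\nabla\Psi_j(t,u)\Big).
\]
By Proposition~\ref{prop:Psi}(1), each summand is non-anticipative and is unaffected by vertical perturbations of $z$. Its $l$-th vertical derivative in $u$ is $a_j\nabla^{l+1}\Psi_j$, which is horizontally constant. The supremum and the Lipschitz constant of this derivative are at most
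\[
\|\nabla^{l+1}\Psi_j\|_\infty+2^{-j}\Lip(\nabla^{l+1}\Psi_j).
\]
If $n_j>l$, this is at most $(C(l+1)^2)^{l+1}j^{-3}+2^{-j}\exp(Cn_j^4q^{n_j})$. By \eqref{eq:Q}, these terms sum to at most $(C(l+1)^2)^{l+1}$. There are at most $e^{(l+1)^2}$ indices with $n_j\le l$, and each contributes at most $\exp(C(l+1)^4q^l)$. So the series can be differentiated term by term, and $\sigma$ is bounded and smooth with the stated bound on $M_l$.

Fix a path $X$ that is $\alpha$-H\"older, and numbers $c_j\in[0,2^{-j}]$. By Proposition~\ref{prop:Psi}(3) and \eqref{eq:Q}, the functional $\Psi:=\sum_jc_j\Psi_j$ is smooth, and $D\Psi=0$. Put $Z(t):=\Psi(t,X)$. We claim that $Y:=(X,Z)$ is a solution whenever
\begin{equation}\label{eq:fix}
a_j(Z)=c_j\quad\text{for all }j\ge j_0.
\end{equation}
Indeed, put $Y^l:=(\mathbf 1_{l=1},\nabla^l\Psi(\cdot,X))$ for $1\le l\le N-1$. Then $\Y$ is controlled by Lemma~\ref{lem:apriori}, and $\sigma(\Y)$ is controlled by Theorem~\ref{thm:comp}. The vertical derivatives of $\sigma$ involve only the first coordinate, so only the partition into singletons contributes to \eqref{eq:comp}. By \eqref{eq:fix},
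\[
\sigma(\Y)^l=\big(\mathbf 1_{l=0},\nabla^{l+1}\Psi(\cdot,X)\big).
\]
The bound on $\cS^0$ in Lemma~\ref{lem:apriori} now reads
\[
Y_{s,t}=\sum_{l=0}^{N-1}\sigma(\Y)^l(s)X^{l+1}_{s,t}+O\big(|t-s|^{(N+1)\alpha}\big).
\]
Since $(N+1)\alpha>1$, this proves the claim.

It remains to solve \eqref{eq:fix}. Note that
\[
Z(t_{j+1})=\sum_{i>j}c_i\Psi_i(t_{j+1},X)
\]
involves only the $c_i$ with $i>j$. Given $c\in[0,1]$ and $J\ge j_0$, put $c_j:=c2^{-j}$ for $j\ge J$. Then define $c_j:=a_j(Z)$ for $j=J-1,\dots,j_0$, in this order. This gives an adapted process $Z^{c,J}$.

By Lemma~\ref{lem:reg}, there is almost surely $j_1\ge j_0$ such that $|X|\le1$ on $[0,t_{j_1}]$ and $X$ is regular on $I^j$ for all $j\ge j_1$. Suppose that $j\ge j_1$ and that $c_i=c2^{-i}$ for all $i>j$. Proposition~\ref{prop:Psi}(4) gives
\[
Z(t_{j+1})=\sum_{i>j}c2^{-i}=c2^{-j},\quad\text{so}\quad a_j(Z)=c2^{-j}.
\]
Hence, for $J\ge j_1$, the path $Z^{c,J}$ does not depend on $J$ and satisfies \eqref{eq:fix}. Thus $Y^{(c)}:=(X,\lim_JZ^{c,J})$ is an adapted solution. Its second component equals $c2^{-j}$ at time $t_{j+1}$ for all large $j$, so different values of $c$ give solutions that differ arbitrarily close to time $0$.
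\end{proof}

\begin{remark}
Let $p>1$ and $g>p/(p-1)$. Choose $H\ne1/2$ with $H>1/p$ and $1/(1-H)\le g$. Theorem~\ref{thm:non} gives a $p$-rough path and a coefficient with $\gr(\sigma)\le g$ for which uniqueness fails. For fractional Brownian motion with $H\ne1/2$ there is no gap at all: if $\gr(\sigma)<1/(1-H)$, then Theorem~\ref{thm:wp} applies for all $p>1/H$ close to $1/H$.
\end{remark}

\section{Path-by-path uniqueness for Brownian motion}\label{sec:bm}

In this section we show that the phenomenon of Section~\ref{sec:non} does not occur for $H=1/2$.

Let $W$ be a $d$-dimensional Brownian motion with its usual filtration, and let $\mathbb W_{s,t}:=\int_s^tW_{s,r}\otimes dW(r)$ be its It\^o iterated integral. Until Theorem~\ref{thm:bm}, we assume only that $b$ and $\sigma$ are Lipschitz. The following definition concerns one fixed sample path, and involves neither adaptedness nor measurability.

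\begin{definition}\label{def:pw}
Fix $\omega$. A continuous path $Y$ is a \emph{pathwise solution} if, with $G:=\sigma(\cdot,Y)$, there are a bounded path $G'$ and constants $\beta\in(\frac12,1]$ and $C$ such that
\begin{equation}\label{eq:pw1}
|Y_{s,t}-G(s)W_{s,t}|+|G_{s,t}-G'(s)W_{s,t}|\le C|t-s|^\beta
\end{equation}
for $s\le t$, and such that, for every $t$ and partitions $\Pi$ of $[0,t]$,
\begin{equation}\label{eq:pw2}
Y(t)=Y(0)+\int_0^tb(s,Y)\,ds+\lim_{|\Pi|\to0}\sum_{[u,v]\in\Pi}\big(G(u)W_{u,v}+G'(u)\mathbb W_{u,v}\big).
\end{equation}
\end{definition}

We approximate pathwise solutions by members of a fixed countable family of adapted processes. Such a family can be estimated all at once. For $n\ge2$, let $\pi_n$ be the grid of points $t_i=iT/n$, $0\le i\le n$.

\begin{lemma}\label{lem:mart}
Let $U^\iota=\int_0^\cdot\mu^\iota\,dt+\int_0^\cdot\eta^\iota\,dW$ be countably many $\RR^k$-valued It\^o processes with $|\mu^\iota|,|\eta^\iota|\le1$. Let $c_\iota\ge1$ satisfy $\sum_\iota e^{-c_\iota}<\infty$. Almost surely there is $C$ such that, for all $\iota$, all $n$, all $a_0<\dots<a_J$ in $\pi_n$ and all $s\le t$,
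\begin{align}
\sum_{i=1}^J|U^\iota_{a_{i-1},a_i}|&\le C(a_J-a_0)^{1/2}(c_\iota+J\log n)^{1/2},\label{eq:m1}\\
|U^\iota_{s,t}|&\le C|t-s|^{1/4}c_\iota^{1/2}.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
The drift satisfies both bounds, so we assume that $\mu^\iota=0$. For $\zeta_i\in\{-1,1\}^k$, the sum $\sum_i\zeta_i\cdot U^\iota_{a_{i-1},a_i}$ is the final value of a martingale whose bracket is at most $k(a_J-a_0)$. So it exceeds $(2k(a_J-a_0)z)^{1/2}$ with probability at most $e^{-z}$. For given $n$ and $J$, there are at most $n^{(k+4)J}$ choices of the points and signs. Take $z=z_0+c_\iota+(k+6)J\log n$. The total probability of failure is at most
\[
e^{-z_0}\sum_\iota e^{-c_\iota}\sum_{n\ge2,\,J\ge1}n^{-2J},
\]
which tends to $0$ as $z_0\to\infty$. This proves \eqref{eq:m1}. The case $J=1$, $n=2^i$ gives \eqref{eq:m2} for dyadic subintervals of $[0,T]$, and dyadic chaining gives it for all intervals.
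\end{proof}

For an adapted c\`adl\`ag process $V$, let
\[
\cN V(t):=\int_0^tb(s,V)\,ds+\int_0^t\sigma(s,V)\,dW(s),
\]
in the sense of It\^o. For $y\in\RR^k$ and a deterministic c\`adl\`ag step function $A$, the equation $V=y+A+\cN V$ has a unique adapted solution $Y^{y,A}$. Write $Y^y:=Y^{y,0}$. The Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{eq:mom}
\mathbb E\|Y^{y,A}-Y^{y'}\|_\infty^\nu\le C_\nu\big(|y-y'|+\|A\|_\infty\big)^\nu,\quad\nu\ge2.
\end{equation}
By Kolmogorov's criterion, we may take $y\mapsto Y^y$ continuous in the supremum norm.

We now define a countable indexed family $\cV$ of adapted processes, each with a \emph{cost} $\kappa(V)$. Fix a finite subset $\mathcal Z$ of the closed unit ball of $\RR^k$ such that every point of the ball is within $\frac14$ of $\mathcal Z$.

\smallskip
\emph{Type I.} Take $n\ge2$ and tensors $y_i,v_i,w_i$, $0\le i<n$, with entries in $n^{-2}\mathbb Z\cap[-n,n]$. On the cells $[t_i,t_{i+1})$ of $\pi_n$, the last one being closed, put
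\[
V(t):=y_i+v_iW_{t_i,t},\quad V^\sharp(t):=v_i+w_iW_{t_i,t}.
\]
Here $V$ takes values in $\RR^k$, and the auxiliary process $V^\sharp$ takes values in $\cL(\RR^d,\RR^k)$. The cost is $\kappa(V):=C_*n\log n$.

\smallskip
\emph{Type II.} Take $m\ge1$, $n\ge2$ and $J\ge0$. Take a point $y\in\frac{2^{-m}}{2k}\mathbb Z^k$ with $|y|\le m$, times $0<a_1<\dots<a_J$ in $\pi_n$, and $z_1,\dots,z_J\in\mathcal Z$. Put
\[
V:=Y^{y,A},\quad A:=2^{-m}\sum_{i=1}^Jz_i\mathbf 1_{[a_i,T]},\quad\kappa(V):=C_*\big(m+(J+1)\log n\big).
\]
We call the jumps of $A$ \emph{kicks}.

\smallskip
Counting the choices shows that $\kappa\ge1$ and $\sum_{V\in\cV}e^{-\kappa(V)}<\infty$ if $C_*=C_*(k,d)$ is large. We work on an event $\Omega_0$ of probability one on which the following statements hold.
\begin{enumerate}
\item[(a)] For $V,V'\in\cV$ and $l\ge1$, stop $\cN V-\cN V'$ when $|V-V'|$ first exceeds $2^{1-l}$, and multiply by $2^l$. These processes satisfy \eqref{eq:m1} and \eqref{eq:m2} with $c_\iota=\kappa(V)+\kappa(V')+l$.
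\item[(b)] For $V$ of type I and $l\ge1$, stop $\int_0^\cdot(\sigma(s,V)-V^\sharp)\,dW$ when the norm of its integrand first exceeds $2^{-l}$, and multiply by $2^l$. These processes satisfy \eqref{eq:m2} with $c_\iota=\kappa(V)+l$.
\item[(c)] For every integer $\nu\ge2$ there is $C_\nu(\omega)$ such that every $V=Y^{y,A}$ of type II satisfies
\[
\|V-Y^y\|_\infty\le C_\nu\|A\|_\infty e^{\kappa(V)/\nu}.
\]
\item[(d)] For $V$ of type I, $\int_0^tV^\sharp\,dW=\sum_i\big(v_iW_{t_i\wedge t,t_{i+1}\wedge t}+w_i\mathbb W_{t_i\wedge t,t_{i+1}\wedge t}\big)$. For $V$ of type II, the identity $V=y+A+\cN V$ holds, and adding a kick at time $a$ does not change $V$ on $[0,a)$.
\end{enumerate}
Statements (a) and (b) follow from Lemma~\ref{lem:mart}, since $b$ and $\sigma$ are Lipschitz. Statement (c) holds because, by \eqref{eq:mom}, the sum of $e^{-\kappa(V)}(\|V-Y^y\|_\infty/\|A\|_\infty)^\nu$ over all $V$ of type II with $A\ne0$ has finite expectation. Statement (d) consists of countably many almost sure identities.

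From now on, fix $\omega\in\Omega_0$ and a pathwise solution $Y$. The rest of the argument is deterministic. Constants may depend on $\omega$ and $Y$, but not on the scales $l$ and $m$. Define
\[
\kappa_l:=\min\big\{\kappa(V):V\in\cV,\ \|V-Y\|_\infty\le2^{-l}\big\},
\]
and let $V^l$ be a minimizer.

\begin{lemma}\label{lem:entropy}
The minimum exists, and $\kappa_l\le C2^{\lambda l}$ for some $\lambda\in(1,2)$. Moreover, $\cN V^l(t)\to Y(t)-Y(0)$ for every $t$.
\end{lemma}

\begin{proof}
Let $n:=\lceil C_12^{l/\beta}\rceil$, with $C_1$ large. Round the values of $Y,G,G'$ on $\pi_n$ to the lattice $n^{-2}\mathbb Z$. This gives a process $V$ of type I. By \eqref{eq:pw1},
\[
\|V-Y\|_\infty+\|V^\sharp-G\|_\infty\le Cn^{-\beta}.
\]
So, for large $C_1$, both $\|V-Y\|_\infty$ and $\|V^\sharp-\sigma(\cdot,V)\|_\infty$ are at most $2^{-l}$. Only finitely many members of $\cV$ have cost at most $\kappa(V)$. Hence the minimum exists, and $\kappa_l\le\kappa(V)\le C2^{\lambda l}$ for any fixed $\lambda\in(1/\beta,2)$.

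By (a) and (b),
\[
\|\cN V^l-\cN V\|_\infty+\bigg\|\int_0^\cdot\big(\sigma(s,V)-V^\sharp\big)\,dW\bigg\|_\infty\le C2^{-l}2^{\lambda l/2}\to0.
\]
By (d), $\int_0^tV^\sharp\,dW$ differs by $O(1/n)$ from a Riemann sum in \eqref{eq:pw2}. Finally, $b(\cdot,V)\to b(\cdot,Y)$ uniformly. The claim now follows from \eqref{eq:pw2}.
\end{proof}

By Lemma~\ref{lem:entropy}, the numbers
\[
u_m:=\sup_{l\ge m}2^{-\lambda(l-m)}(\kappa_l+l)
\]
are finite. They satisfy $u_m\ge m$, and $u_l\le2^{\lambda(l-m)}u_m$ for $l\ge m$.

\begin{lemma}\label{lem:chaining}
Let $V\in\cV$ satisfy $|V-Y|\le2^{-m}$ on $[0,t^*]$. Put $R:=Y-Y(0)-\cN V$. For $a_0<\dots<a_J\le t^*$ in $\pi_n$ and $s\le t\le t^*$,
\begin{align}
\sum_{i=1}^J|R_{a_{i-1},a_i}|&\le C2^{-m}\big(u_m+\kappa(V)+J\log n\big)^{1/2},\label{eq:c1}\\
|R_{s,t}|&\le C2^{-m}|t-s|^{1/4}\big(u_m+\kappa(V)\big)^{1/2}.\label{eq:c2}
\end{align}
The constant does not depend on $V$, $m$, $n$, $J$ or $t^*$.
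\end{lemma}

\begin{proof}
By Lemma~\ref{lem:entropy},
\[
R=(\cN V^m-\cN V)+\sum_{l\ge m}(\cN V^{l+1}-\cN V^l).
\]
Apply (a) at level $m$ to the first term, and at level $l$ to the $l$-th term of the series. None of these processes is stopped before $t^*$. The first has weight at most $u_m+\kappa(V)$, and the $l$-th has weight at most $5\cdot2^{\lambda(l-m)}u_m$. Since $\lambda<2$, we have $\sum_{l\ge m}2^{-l}2^{\lambda(l-m)/2}\le C2^{-m}$. Summing the bounds gives the result.
\end{proof}

The next proposition is the compression step. It improves the exponential bound on $\kappa_m$ to a linear one.

\begin{proposition}\label{prop:compress}
For every large $m$ there is $V=Y^{y,A}$ of type II with
\[
\|V-Y\|_\infty\le2^{-m},\quad\|A\|_\infty\le Cm2^{-m},\quad\kappa(V)\le Cm.
\]
\end{proposition}

\begin{proof}
Write $r:=2^{-m}$ and $u:=u_m$, and put $n:=\lceil u^3\rceil$. If $J\le u^{2/3}+1$, then $J\log n\le Cu$, and a process of type II with parameters $m,n,J$ has cost
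\begin{equation}\label{eq:cost}
\kappa(V)\le C(m+u^{3/4})\le Cu.
\end{equation}
Choose a lattice point $y$ with $|y-Y(0)|\le r/4$. For large $m$ we have $|y|\le m$. Start with $A=0$, and go through the points $t_i$ of $\pi_n$ in order. We add kicks so as to maintain the following properties of $\Delta:=Y-Y^{y,A}$.
\begin{itemize}
\item There are at most $u^{2/3}$ kicks, all at times in $(0,t_i]$.
\item $|\Delta|\le r$ on $[0,t_i]$, and $|\Delta(t_i)|\le r/2$.
\item At each kick time $a$, we have $|\Delta(a-)|>r/2$ and $|\Delta(a)|\le r/4$.
\end{itemize}
These hold for $i=0$. Suppose that they hold for some $i<n$, and let $V:=Y^{y,A}$ be the current process. With $R$ as in Lemma~\ref{lem:chaining}, we have $\Delta=Y(0)-y-A+R$. So $\Delta$ and $R$ have the same increments between kicks.

Let $t^*$ be the first time in $[t_i,t_{i+1}]$ at which $|\Delta|=r$, or $t_{i+1}$ if there is none. By \eqref{eq:c2} and \eqref{eq:cost}, for $t\in[t_i,t^*]$ and large $m$,
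\[
|\Delta_{t_i,t}|\le Cr\,n^{-1/4}u^{1/2}\le Cr\,u^{-1/4}\le r/4.
\]
Hence $t^*=t_{i+1}$, and $|\Delta|\le3r/4$ on $[t_i,t_{i+1}]$. If $|\Delta(t_{i+1})|\le r/2$, we add no kick.

Otherwise, let $a_1<\dots<a_{J-1}$ be the existing kick times, and put $a_0:=0$ and $a_J:=t_{i+1}$. For $1\le i'\le J$ we have
\[
|R_{a_{i'-1},a_{i'}}|=|\Delta(a_{i'}-)-\Delta(a_{i'-1})|\ge r/4.
\]
So \eqref{eq:c1} and \eqref{eq:cost} give $Jr/4\le Cr\,u^{1/2}$. For large $m$ this forces $J\le u^{2/3}$. We may therefore add a kick $rz$ at time $t_{i+1}$, where $z\in\mathcal Z$ satisfies $|\Delta(t_{i+1})-rz|\le r/4$. In both cases the three properties hold for $i+1$.

At the end we have $\|V-Y\|_\infty\le r$ and $\|A\|_\infty\le ru^{2/3}$. By \eqref{eq:cost},
\[
\kappa_m\le\kappa(V)\le C\big(m+u_m^{3/4}\big)
\]
for all large $m$. Inserting this bound into the definition of $u_m$, we obtain
\[
u_m\le C\sup_{l\ge m}2^{-\lambda(l-m)}\Big(l+2^{3\lambda(l-m)/4}u_m^{3/4}\Big)\le C\big(m+u_m^{3/4}\big).
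\]
Since $u_m$ is finite, it follows that $u_m\le Cm$. This gives all three assertions.
\end{proof}

\begin{theorem}\label{thm:ito}
Let $b$ and $\sigma$ be Lipschitz non-anticipative functionals. Almost surely, every pathwise solution $Y$ coincides with the It\^o solution $Y^y$ at $y=Y(0)$.
\end{theorem}

\begin{proof}
Let $\omega\in\Omega_0$, and let $Y^{y_m,A_m}$ be the processes of Proposition~\ref{prop:compress}. By (c),
\[
\|Y-Y^{y_m}\|_\infty\le2^{-m}+C_\nu\,Cm2^{-m}e^{Cm/\nu}.
\]
Since $C$ does not depend on $\nu$, the right-hand side tends to $0$ if $\nu$ is large enough. As $y_m\to Y(0)$ and $y\mapsto Y^y$ is continuous, the result follows.
\end{proof}

Our last result applies this to the rough differential equation.

\begin{theorem}\label{thm:bm}
Let $b$ be Lipschitz and let $\sigma$ satisfy Assumption~\ref{ass:two}. Let $\W$ be the It\^o or the Stratonovich lift of $W$, and let $2<p<3$. Almost surely, the following hold for all $y\in\RR^k$.
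\begin{enumerate}
\item Equation \eqref{eq:rde} driven by $\W(\omega)$ has at most one solution.
\item If $b$ and $\sigma$ are bounded, it has exactly one solution $Y$. Moreover, let $y_n\to y$, and let $\X^n\to\W(\omega)$ in the $1/p$-H\"older rough path metric. Then any solutions $Y^{(n)}$ with data $(y_n,\X^n)$ converge uniformly to $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $b$ and $\sigma$ are bounded. The two lifts differ by $\frac12(t-s)\mathrm{Id}$ at the second level. So passing from one to the other changes the drift by $\frac12\sum_i\nabla\sigma_i[\sigma_i]$, where the $\sigma_i$ are the columns of $\sigma$. This functional is bounded and Lipschitz, so we may use either lift for existence and uniqueness.

For the It\^o lift, Lemma~\ref{lem:bounds} with $\rho(s,t)=t-s$ shows that every solution is a pathwise solution with $\beta=2/p$. Uniqueness follows from Theorem~\ref{thm:ito}.

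Let $Y^{(n)}$ be as in (2). The bounds of Lemma~\ref{lem:bounds} hold uniformly in $n$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges uniformly. Along it, $b$, $\sigma$ and $\nabla\sigma$ evaluated at $Y^{(n)}$ converge uniformly too. Hence the bounds of Lemma~\ref{lem:bounds} pass to the limit $\bar Y$, including
\[
\bigg|\bar Y_{s,t}-\int_s^tb(r,\bar Y)\,dr-\bar G(s)W^1_{s,t}-\bar G'(s)W^2_{s,t}\bigg|\le C|t-s|^{3/p},
\]
where $W^1,W^2$ are the two levels of $\W$. As $3/p>1$, the path $\bar Y$ is a solution with data $(y,\W(\omega))$. By uniqueness, the whole sequence converges to it.

For existence, recall that the canonical lifts of the dyadic polygonal approximations of $W$ converge almost surely to the Stratonovich lift in the $1/p$-H\"older metric \cite[Chapter 3]{FH20}. For these drivers, Picard iteration gives a classical solution. It is Lipschitz in time, so it is also a solution in the sense of Definition~\ref{def:sol}. The previous paragraph then gives a solution driven by $\W(\omega)$.

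It remains to prove (1) for unbounded coefficients. For each integer $R$, let $\theta_R$ denote a smooth compactly supported map that is the identity on the ball of radius $R$. The functionals $\theta_R\circ b$ and $\theta_R\circ\sigma$ are bounded and satisfy the same hypotheses. So, almost surely, uniqueness holds for all of the truncated equations. Any two solutions of \eqref{eq:rde} solve the truncated equation when $R$ is large, and hence they coincide.
\end{proof}

\begin{remark}
For bounded coefficients, part (2) gives almost sure convergence of the dyadic Wong--Zakai approximations, locally uniformly in the initial point. Convergence in probability of approximations of this kind is the basis of the support theorem of Cont and Kalinin \cite{CK20}. Here the null set does not depend on the approximating sequence, which may anticipate the Brownian path in any way.
\end{remark}

\end{document}
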